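\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amsmath,amssymb,latexsym}

\begin{document}
\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\proof}{\noindent{\bf Proof \ }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}

\begin{center}
{\Large\bf Optimal signature pattern codes and conflict-avoiding codes with weight three and odd length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract:}
We prove the conjecture of Fu, Lo and Shum on conflict-avoiding codes of weight three, and so determine the optimal size for every prime length. We also determine the size of an optimal $(n,n,3,\lambda_a,1)$ optical orthogonal signature pattern code for every odd $n$ and $\lambda_a\in\{2,3\}$. Both values come from one upper bound for $m\times n$ arrays with $mn$ odd. This bound is always within $(mn)^{o(1)}$ of the optimum, and it is attained for almost all pairs $(m,n)$ and for conflict-avoiding codes of almost all odd lengths.

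\section{Introduction}

Signature pattern codes are the two-dimensional spreading codes of optical networks that transmit images \cite{KK,GW}. Let $G=\Z_m\times\Z_n$. An $(m,n,k,\lambda_a,\lambda_c)$ \emph{optical orthogonal signature pattern code} (OOSPC) is a family $\cal F$ of $k$-subsets of $G$, called \emph{codewords}, such that
\begin{enumerate}
\item[(1)] $|X\cap(X+g)|\le\lambda_a$ for all $X\in\cal F$ and all nonzero $g\in G$;
\item[(2)] $|X\cap(Y+g)|\le\lambda_c$ for all distinct $X,Y\in\cal F$ and all $g\in G$.
\end{enumerate}
The maximum of $|\cal F|$ is written $\Theta(m,n,k,\lambda_a,\lambda_c)$, and a code of this size is \emph{optimal}.

We consider $k=3$ and $\lambda_c=1$. Pan and Chang \cite{PC} settled the case $\lambda_a=1$, so we assume throughout that $\lambda_a\in\{2,3\}$. Put $\omega=0$ if $\lambda_a=2$, and let $\omega$ be the number of subgroups of order $3$ in $G$ if $\lambda_a=3$. Sawa and Kageyama \cite{SK} found $\Theta(m,n,3,2,1)$ for $mn\equiv2\pmod4$, and for $m=n$ a prime congruent to $1$ modulo $4$ with primitive root $2$. Pan, Feng, Wang and Wang \cite{PFWW} solved the case $m\equiv n\equiv2\pmod 4$. For odd $mn$ they gave the upper bound $\lfloor(mn+2\omega)/4\rfloor$.

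A $(1,n,3,3,1)$-OOSPC is a \emph{conflict-avoiding code} of length $n$ and weight three, and its optimal size is denoted by $M(n)$. This number is known for all even $n$ \cite{LT,JMJ,MFU,FLM}. For odd $n$ it is known when the order $o_p(2)$ of $2$ modulo $p$ is a multiple of $4$ for each prime $p\mid n$ \cite{LT,L}, but such lengths have density zero (see \cite{BMPS}). The problem has remained open even for prime lengths. Let
$$\ell_p=[\F_p^*:\langle-1,2\rangle].$$
For a prime $p>3$ with $4\nmid o_p(2)$, Fu, Lo and Shum \cite{FLS} proved that
\begin{equation}\label{fls}
M(p)\le\frac{p-1-2\ell_p}{4}+\left\lfloor\frac{\ell_p}{3}\right\rfloor .
\end{equation}
They conjectured, for non-Wieferich $p$, that there are $\lfloor\ell_p/3\rfloor$ disjoint triples of cosets of $\langle-1,2\rangle$, each with representatives summing to zero. This gives equality in \eqref{fls}. The following cases are due to Ma, Zhao and Shen and to Hsia, Li and Sun.

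\begin{Theorem}{\rm\cite{MZS,HLS1,HLS2}}
The conjecture holds if $p\le2^{30}$, if $\ell_p$ is prime, or if $p\ge(2^\nu(\ell_p-3)+2)^2-2$, where $\nu$ is the number of distinct prime factors of $\ell_p$.
\end{Theorem}

In Section \ref{primes} we prove the conjecture in full. The proof uses no computer search.

\begin{Theorem}\label{main1}
The Fu--Lo--Shum conjecture is true, and equality holds in \eqref{fls} for every prime $p>3$ with $4\nmid o_p(2)$.
\end{Theorem}

From now on $m$ and $n$ are odd. The \emph{class} of a nonzero $x\in G$ is the set $\{\pm2^jx:j\ge0\}$. Define two subgroups by
$$G_\pm=\{x\in G:(\pm2)^ex=x\hbox{ for some odd }e\},$$
and let $N_\pm$ be the number of classes in $G_\pm$. Set
$$U(m,n,\lambda_a)=\frac{mn-1}{4}-\frac{N_++N_-}{2}+\omega+\left\lfloor\frac{N_+}{3}\right\rfloor+\left\lfloor\frac{N_--\omega}{3}\right\rfloor .$$
The next theorem is proved in Sections \ref{upper} and \ref{rec}. Here $\tau$ counts divisors, so the error term is $(mn)^{o(1)}$.

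\begin{Theorem}\label{main2}
For all odd $m$ and $n$,
$$U(m,n,\lambda_a)-(\tau(m)\tau(n))^3\le\Theta(m,n,3,\lambda_a,1)\le U(m,n,\lambda_a).$$
\end{Theorem}

Section \ref{rec} also contains a recursive construction that adjoins a cyclic factor to the group with no loss. In Section \ref{det} we use it to obtain the following exact values.

\begin{Theorem}\label{main3}
The equality $\Theta(m,n,3,\lambda_a,1)=U(m,n,\lambda_a)$ holds
\begin{enumerate}
\item[$(1)$] whenever $m=n$ is odd;
\item[$(2)$] whenever $m$ and $n$ are odd primes;
\item[$(3)$] for $m=1$ and all but $o(x)$ odd integers $n\le x$;
\item[$(4)$] for all but $o(x^2)$ pairs of odd integers $m,n\le x$.
\end{enumerate}
\end{Theorem}

For example, $\Theta(7,7,3,\lambda_a,1)=10$, while the bound of \cite{PFWW} is $12$. All four parts follow from an explicit criterion, Theorem \ref{criterion}. Section \ref{end} describes what remains open.

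\section{Preliminaries}

\subsection{Differences of codewords}

A \emph{point} is a pair $\{x,-x\}$ with $0\ne x\in G$. A codeword \emph{uses} the points formed by its differences. The condition $\lambda_c=1$ says that no point is used by two codewords. The differences of a $3$-subset are $\pm x,\pm y,\pm z$ with $x+y+z=0$. Since $|G|$ is odd, there are three types of codewords up to translation.
\begin{itemize}
\item A \emph{subgroup} of order $3$ uses one point. It is allowed only if $\lambda_a=3$.
\item An \emph{equi-difference} codeword $\{0,x,2x\}$, with $3x\ne0$, uses the two points $\pm x$ and $\pm2x$.
\item A \emph{generic} codeword uses three distinct points.
\end{itemize}
The last two types are allowed for both values of $\lambda_a$.

\subsection{Classes and matchings}

For $x\ne0$, let $e(x)$ be the least $e\ge1$ with $2^ex=\pm x$.

\begin{Proposition}\label{basic}
\begin{enumerate}
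\item[$(1)$] The class of $x$ consists of $e(x)$ points, which doubling permutes cyclically. The number $e(x)$ is odd if and only if $x\in G_+\cup G_-$.
\item[$(2)$] Each of $G_+$ and $G_-$ is a sum of Sylow subgroups of $G$, and $G_+\cap G_-=0$. All elements of order $3$ lie in $G_-$.
\item[$(3)$] Let $(K,\theta)$ be $(G_+,2)$ or $(G_-,-2)$. Then $\theta$ has odd order on $K$, and no power of $\theta$ sends a nonzero $x\in K$ to $-x$.
\end{enumerate}
\end{Proposition}

\proof Part (1) follows from the definitions. The order of $\pm2$ modulo $p^i$ has the same parity as its order modulo $p$, and $2$ and $-2$ cannot both have odd order. This gives (2). For (3), if $\theta^jx=-x$, then raising $\theta^j$ to its odd order gives $x=-x$. \qed

Three distinct classes form an \emph{edge} if they have representatives summing to zero. For any set of vertices and edges, a \emph{matching} is a family of disjoint edges. It is \emph{near-perfect} if it misses at most two vertices. A class is \emph{admissible} if it lies in $G_+\cup G_-$ and, when $\lambda_a=3$, its elements do not have order $3$. We call $K\in\{G_+,G_-\}$ \emph{good} if its admissible classes have a near-perfect matching.

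For cyclic groups, the passage from matchings to codes is due to Fu, Lo and Shum \cite{FLS}.

\begin{Lemma}\label{code}
If the admissible classes have a matching with $\nu$ edges, then there is an $(m,n,3,\lambda_a,1)$-{\rm OOSPC} of size
$$\frac{mn-1}{4}-\frac{N_++N_-}{2}+\omega+\nu .$$
In particular, there is one of size $U(m,n,\lambda_a)$ if $G_+$ and $G_-$ are good.
\end{Lemma}

\proof For each edge, with representatives $x+y+z=0$, take the codeword $\{0,x,-z\}$. These codewords use at most one point of each class in $G_+\cup G_-$ and no other points. Every class with $e$ points therefore still has room for $\lfloor e/2\rfloor$ equi-difference codewords, obtained by pairing consecutive points of its cycle. If $\lambda_a=3$, add the subgroups of order $3$. \qed

\section{\label{upper}Upper bound on the size of $(m,n,3,\lambda_a,1)$-OOSPCs}

Given a code $\cal F$, we partition the points not used by its equi-difference codewords into \emph{pieces}. The three points of a generic codeword form a piece, and each remaining point is a piece by itself. If there are $t$ pieces and $t_0$ codewords of subgroup type, then counting points gives
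\begin{equation}\label{size}
|{\cal F}|=t_0+\frac{mn-1}{4}-\frac t2 .
\end{equation}

\begin{Lemma}\label{parity}
Suppose that each of $s$ objects carries one or three labels, not necessarily distinct, from a set of size $N$. If every label occurs an odd number of times, then $s\ge N-2\lfloor N/3\rfloor$.
\end{Lemma}

\proof We have $s\equiv N\pmod2$ and $3s\ge N$. So $(N-s)/2$ is an integer not exceeding $N/3$. \qed

\begin{Theorem}\label{ub}
$\Theta(m,n,3,\lambda_a,1)\le U(m,n,\lambda_a)$.
\end{Theorem}

\proof We may assume $t_0=\omega$, because when $\lambda_a=3$ a missing subgroup of order $3$ can be added at the cost of at most one codeword.

A piece meeting $G_-$ has one or three points in $G_-$. Set aside the $\omega$ pieces used by subgroup codewords. The other pieces contain an odd number of points of each of the $N_--\omega$ admissible classes of $G_-$. By Lemma \ref{parity}, at least $N_--2\lfloor(N_--\omega)/3\rfloor$ pieces meet $G_-$ in all.

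Let $\pi$ be the projection of $G$ onto $G_+$, so that $G_-\subseteq\ker\pi$. For a class $Y$ of $G_+$, the set $\pi^{-1}(Y)$ contains an odd number of points. An equi-difference codeword uses none or two of them. A piece meeting $\ker\pi$ also contains none or two of them. Hence the pieces disjoint from $\ker\pi$ contain an odd number of them. Label the points of these pieces by the classes of their images. Lemma \ref{parity} shows that there are at least $N_+-2\lfloor N_+/3\rfloor$ such pieces.

No piece has been counted twice, and \eqref{size} gives the result. \qed

\section{\label{primes}Determination of $M(p)$ for primes $p$}

\subsection{A lifting construction}

Let $\Gamma$ be a finite abelian group, written multiplicatively, with a family of $3$-subsets (edges) invariant under multiplication. The edges of a quotient group are the images of the edges that meet three different cosets.

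\begin{Construction}\label{lift}{\rm(Lifting Construction)}
Let $\gamma\in\Gamma$ have order $g\ge3$. Suppose that
\begin{enumerate}
\item[$(1)$] $\{1,\gamma,\gamma^2\}$ is an edge;
\item[$(2)$] any two cosets of $\langle\gamma\rangle$ are met by a common edge;
\item[$(3)$] $\Gamma/\langle\gamma\rangle$ has a near-perfect matching.
\end{enumerate}
Then $\Gamma$ has a near-perfect matching.
\end{Construction}

\proof Lift each edge of the matching in (3) to an edge of $\Gamma$. Its multiples by the powers of $\gamma$ partition three cosets. At most two cosets remain. Each coset is a cycle in which any three consecutive elements form an edge, so an arc whose size is a multiple of $3$ can be partitioned into edges. We are therefore done unless two cosets $X,X'$ remain and $g\equiv2\pmod3$. In that case, choose an edge $E$ meeting both.

\textbf{Case 1:} $E=\{x,x',w\}$ with $w\notin X\cup X'$. Let $\{w,w',w''\}$ be the edge of our matching through $w$. Delete it and its multiples by $\gamma$ and $\gamma^2$, and insert
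$$E,\qquad \gamma E,\qquad\{w',\gamma w',\gamma^2w'\},\qquad\{w'',\gamma w'',\gamma^2w''\}.$$
What remains of each of $X$ and $X'$ is an arc of size $g-2$. After these arcs are covered, only $\gamma^2w$ is missed.

\textbf{Case 2:} $E\subseteq X\cup X'$, say $E=\{x,\gamma^jx,x'\}$ with $x\in X$ and $0<j<g$. Exchanging the first two elements replaces $j$ by $g-j$, so we may assume $3\nmid j$. If $j\equiv1\pmod3$, use $E$. The remaining arcs have sizes $j-1$, $g-j-1$ and $g-1$. If $j\equiv2\pmod3$, use $E$ and $\gamma E$. The remaining arcs have sizes $j-2$, $g-j-2$ and $g-2$. Either way only one element is missed. \qed

\subsection{Edges in prime fields}

Let $H$ be any subgroup of $\F_p^*$ containing $-1$ and $2$. Three distinct cosets of $H$ form an edge of $\F_p^*/H$ if they have representatives summing to zero.

\begin{Lemma}\label{third}
If $H$ has index at least $3$, then any two of its cosets lie in an edge.
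\end{Lemma}

\proof Suppose that the cosets $X\ne Y$ do not. Put $X_0=X\cup\{0\}$ and $Y_0=Y\cup\{0\}$. Then $X_0+Y_0=X_0\cup Y_0$, so
$$|X_0+Y_0|=|X_0|+|Y_0|-1\le p-2 .$$
Vosper's theorem \cite{V} states that two subsets of $\Z_p$ of size at least $2$ with this property are arithmetic progressions. Since $X_0$ is symmetric and contains $0$, it is a dilate of $\{-r,\ldots,r\}$ for some $r\ge1$. This set is closed under doubling, so it contains $r+1$ or $r+2$ modulo $p$. Hence $p\le2r+2$ and $X_0=\F_p$, a contradiction. \qed

The count of squares in the next proof is due to Hsia, Li and Sun \cite{HLS1}, who used it when the index is prime. For composite index we must also exclude elements of order two. Inequality \eqref{stepanov} is from \cite{BHKM}; we include a polynomial proof in the manner of \cite{HP}.

\begin{Lemma}\label{geom}
If $H$ has index at least $3$, then $\F_p^*/H$ has an edge $\{1,\gamma,\gamma^2\}$ with $\gamma$ of order at least $3$.
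\end{Lemma}

\proof Put $h=|H|$ and $H'=\{x:x^2\in H\}$. Then $H'$ is a proper subgroup, of even order $d\in\{h,2h\}$. Let $T$ be the number of $x$ with $x,x+1\in H'$. Each such $x$ is a multiple root of $(z+1)^{d+1}-z^{d+1}-1$. This polynomial has degree $d$ and also vanishes at $0$ and $-1$. Hence
\begin{equation}\label{stepanov}
T\le d/2-1 .
\end{equation}

Let $s$ be the number of $\eta\in H$ for which $1+\eta$ is a nonzero square. For $\eta\in H\setminus\{\pm1\}$, at least one of $1+\eta$, $1-\eta$ and $1-\eta^2$ is a nonzero square. Thus $h-2\le s+s+2s=4s$. The identity $(2x+1)^2=1+4x(x+1)$ shows that
$$D=\{x\in\F_p:x(x+1)\in H\}$$
has $2s+1\ge h/2$ elements. If some $x\in D$ lies outside $H'$, take $\gamma=xH$. The elements $-(x+1),1,x$ sum to zero and represent $\gamma^{-1},1,\gamma$, which proves the lemma.

Suppose instead that $D\subseteq H'$. Then $T\ge|D|\ge h/2$, so \eqref{stepanov} forces $d=2h$. Thus $H$ has even index and consists of squares, which gives $|D\cap H|\le s$. Each $x\in D\setminus H$ yields three pairs of consecutive elements of $H'$:
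$$(x,\ x+1),\qquad(x^{-1},\ x^{-1}+1),\qquad(-x^{-1}-1,\ -x^{-1}).$$
In the first pair neither entry lies in $H$. In the second only the right entry does, and in the third only the left entry does. For $x\in D\cap H$, both $x$ and $x+1$ lie in $H$. So all these pairs are different, and
$$T\ge3|D|-2|D\cap H|\ge4s+3\ge h+1 .$$
This contradicts \eqref{stepanov}. \qed

\subsection{Proof of Theorem \ref{main1}}

\begin{Theorem}\label{prime}
For every odd prime $p$ and every subgroup $H$ of $\F_p^*$ containing $-1$ and $2$, the group $\F_p^*/H$ has a near-perfect matching.
\end{Theorem}

\proof We use induction on the index. For index at most $2$, take the empty matching. Otherwise apply Construction \ref{lift} with $\gamma$ from Lemma \ref{geom}. Condition (2) follows from Lemma \ref{third}. Condition (3) is the induction hypothesis for the preimage of $\langle\gamma\rangle$ in $\F_p^*$. \qed

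The case $H=\langle-1,2\rangle$ is the Fu--Lo--Shum conjecture. Together with Lemma \ref{code} and Theorem \ref{ub}, it proves Theorem \ref{main1}. A reduction from prime powers to primes appears in \cite{FLS}; we record the resulting formula with a short proof.

\begin{Corollary}\label{power}
Let $p>3$ be a prime with $4\nmid o_p(2)$ and $2^{p-1}\not\equiv1\pmod{p^2}$. For every $a\ge1$,
$$M(p^a)=\frac{p^a-1-2a\ell_p}{4}+a\left\lfloor\frac{\ell_p}{3}\right\rfloor .$$
\end{Corollary}

\proof The powers of $2^{p-1}$ are all the units congruent to $1$ modulo $p$. So the elements of each order $p^i>1$ form $\ell_p$ classes, and the matching of Theorem \ref{prime} lifts to them. Lemma \ref{code} gives the lower bound.

If three nonzero elements sum to zero and their orders are not all equal, then two of them have the larger order and lie in one class. Assign each piece of a code to the smallest order occurring in it. Lemma \ref{parity} shows that at least $\ell_p-2\lfloor\ell_p/3\rfloor$ pieces are assigned to each order. Now use \eqref{size}. \qed

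\section{\label{rec}Recursive constructions}

Fix $(K,\theta)$ as in Proposition \ref{basic}(3). Below, $S$ denotes a subgroup of the group of multipliers $\langle\theta\rangle$ of $K$. For a subgroup $A$ of $K$, let $V(A,S)$ be the set of orbits of $\pm S$ on $A\setminus\{0\}$. We call these orbits \emph{vertices} and name them by representatives. Three distinct vertices form an edge if they have representatives in arithmetic progression. Every automorphism of $A$ preserves edges. Let $V^*(A,S)$ be obtained by deleting the vertices whose elements have order $3$.

A relation $x+y+z=0$ gives the progressions
\begin{equation}\label{twoAP}
(x,\ -z/2,\ y)\qquad\hbox{and}\qquad(y,\ -x/2,\ z).
\end{equation}
For $S=\langle\theta\rangle$ we thus recover the classes and edges of Section 2.

\subsection{Adjoining a cyclic factor}

Let $C$ be a cyclic subgroup of $K$ of prime power order $p^b$. For $1\le i\le b$, the vertices of $V(C,S)$ of order $p^i$ form a copy of $\Gamma_i=\Z_{p^i}^*/{\pm S}$.

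\begin{Lemma}\label{level}
Each $\Gamma_i$ has a near-perfect matching. Suppose that $p\equiv1\pmod3$, and that $R$ is a set of integers with one representative for each vertex missed in $\Gamma_1$. Then the matching of each $\Gamma_i$ can be chosen to miss exactly the vertices represented by $R$.
\end{Lemma}

\proof The kernel of $\Gamma_1\to\F_p^*/\langle-1,2\rangle$ has odd order and is generated by $\gamma=-2$. If it is trivial, use Theorem \ref{prime}. Otherwise we apply Construction \ref{lift}. The progression $(1,-1/2,-2)$ gives condition (1), and Theorem \ref{prime} gives (3). For (2), take $x,y$ in different cosets and put $z=-x-y$. By symmetry we may assume that $z$ is not in the coset of $x$. Since $z$ and $-z/2$ are different vertices, one of the progressions \eqref{twoAP} is an edge.

For $i\ge2$, the kernel of $\Gamma_i\to\Gamma_{i-1}$ has order $1$ or $p$ and is generated by $\gamma=1+p^{i-1}$. Progressions modulo $p^{i-1}$ lift, so only order $p$ needs attention. The triple $(1,\gamma,\gamma^2)$ is a progression modulo $p^i$. Take $x,y$ in different cosets, with the sign of $y$ chosen so that $z=(x+y)/2$ is a unit. If $z$ and $x$ are the same vertex, replace $y$ by $\gamma y$; this moves $z$ to another vertex of its coset. The case of $z$ and $y$ is symmetric. So Construction \ref{lift} applies by induction.

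If $p\equiv1\pmod3$, each coset left over in that construction is a cycle of length $1$ modulo $3$. The vertex missed in it can then be chosen freely. \qed

Suppose that $A\oplus C\le K$. For $0\ne y\in C$, let $S_y$ be the stabilizer of $y$ in $S$. The \emph{fibre} $F_y$ is the set of vertices $y+x$ of $V(A\oplus C,S)$, where $x\in A$. The set $V(A\oplus C,S)$ is the disjoint union of $V(A,S)$ and one fibre for each vertex of $V(C,S)$.

\begin{Lemma}\label{fibre}
\begin{enumerate}
\item[$(1)$] The fibre $F_y$ consists of $y$ and of two distinct \emph{twins} $y+x$, $y-x$ for each vertex $x$ of $V(A,S_y)$.
\item[$(2)$] The six twins over an edge of $V(A,S_y)$ split into two edges.
\item[$(3)$] The twins $y\pm x$ form an edge with $y$, and also with the vertex $x$ of $V(A,S)$.
\item[$(4)$] The three fibres over an edge of $\Gamma_i$ can be partitioned into edges.
\end{enumerate}
\end{Lemma}

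\proof By Proposition \ref{basic}(3), no element of $-S$ fixes $y$. So the vertices of $F_y$ correspond to the $S_y$-orbits on $A$. For the same reason, $x$ and $-x$ lie in different $S_y$-orbits when $x\ne0$. This proves (1). For (2), add $y$ to a progression and to its negative. For (3), use $(y-x,y,y+x)$ and $(x-y,x,x+y)$. For (4), let $(y_1,y_2,y_3)$ be a progression representing the edge. Its terms have the same order and hence the same stabilizer. Take $(y_1+x,y_2+x,y_3+x)$, with one $x$ from each orbit of that stabilizer on $A$. \qed

In $V^*(A\oplus C,S)$ the only fibre that changes is the one with $y$ of order $3$. It consists of the twins over $V^*(A,S_y)$. It never occurs in Lemma \ref{fibre}(4), since $|\Gamma_1|=1$ when $p=3$.

\medskip\noindent{\bf Proof of Theorem \ref{main2} \ }
The upper bound is Theorem \ref{ub}. Let $\delta(A)$ be the least integer such that, for every $S$, both $V(A,S)$ and $V^*(A,S)$ have a matching missing at most $\delta(A)$ vertices. By Lemmas \ref{level} and \ref{fibre}(4), all but at most $2b$ fibres can be covered. In each of the others, Lemma \ref{fibre}(2) leaves at most $1+2\delta(A)$ vertices. Hence
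$$1+2\delta(A\oplus C)\le(1+4b)(1+2\delta(A)).$$
Decompose $G$ according to the prime factorizations of $m$ and $n$. Since $1+4b\le(1+b)^3$, we get $\delta(G_+)+\delta(G_-)\le(\tau(m)\tau(n))^3$. Lemma \ref{code} completes the proof. \qed

\subsection{Flexible groups}

To avoid the loss in this argument, we let each fibre take a few vertices from $V(A,S)$.

\begin{Definition}\rm
A \emph{port} of $A$ is a triple $P=(P(t))_{t\in\Z_3}$ of subsets of $\{x\in A:3x\ne0\}$, with $P(0)=\emptyset$ and $|P(t)|\equiv t\pmod3$. The group $A$ is \emph{$\kappa$-flexible} if it has ports $P_1,\ldots,P_\kappa$, not necessarily distinct, with the following property. For every $S$, every $V\in\{V(A,S),V^*(A,S)\}$ and all \emph{values} $t_1,\ldots,t_\kappa\in\Z_3$, there are automorphisms $\varphi_1,\ldots,\varphi_\kappa$ of $A$ such that
\begin{enumerate}
\item[(1)] the sets $\varphi_j(P_j(t_j))$ together represent $\sum_j|P_j(t_j)|$ different vertices of $V$;
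\item[(2)] the other vertices of $V$ have a near-perfect matching.
\end{enumerate}
We call these sets and this matching a \emph{solution}.
\end{Definition}

If $K$ is $\kappa$-flexible, then it is good: take $S=\langle\theta\rangle$ and all values zero. From now on assume $K\ne0$. Let $a=a(K)$ be the largest integer such that $K$ has an element of order $p^a$ for some prime $p$, and put
$$\kappa=\max\{2a,3\}+1 .$$

\begin{Construction}\label{ext}{\rm(Extension Construction)}
Let $A\oplus C\le K$, with $C$ cyclic of order $p^b$. If $A$ is $\kappa$-flexible, then so is $A\oplus C$. Consequently, $K$ is good if it has a $\kappa$-flexible direct summand.
\end{Construction}

\proof Fix a generator $y_1$ of $C$. As ports of $A\oplus C$ we take $P_\kappa$ and
$$P'_j(t)=\{y_1\pm u:u\in P_j(-t)\},\qquad2\le j\le\kappa .$$
Note that $|P'_j(t)|\equiv-2t\equiv t\pmod3$. Fix $S$, a value $t$ for $P_\kappa$, and values $t'_j$ for the ports $P'_j$. We first treat $V(A\oplus C,S)$.

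Choose near-perfect matchings of $\Gamma_1,\ldots,\Gamma_b$. If the last one is perfect, delete one of its edges. Each $|\Gamma_i|$ is $|\Gamma_1|$ times a power of $p$, so in that event every other $\Gamma_i$ has at most one missed vertex. The total number $r$ of missed vertices therefore satisfies
$$1\le r\le\max\{2b,b+2\}\le\kappa-1 .$$
After multiplying by a unit, we may take them to be $y_1,\ldots,y_r$. Cover all other fibres by Lemma \ref{fibre}(4).

For each $i\le r$, choose a solution for $V(A,S_{y_i})$ as follows. If $i=1$, give each port $j\ge2$ the value $-t'_j$. If $i>1$, give each port $j\ne i$ the value $0$. In both cases, choose the value $s_i$ of port $i$ so that the number of remaining vertices is $1$ modulo $3$. The matching then misses exactly one vertex.

Next choose a solution for $V(A,S)$ with value $s_i$ at port $i$ for $i\le r$, value $t$ at port $\kappa$, and value $0$ elsewhere. Let $W_i$ be its set at port $i$. Apply an automorphism of $A$ to the whole solution for $V(A,S_{y_i})$, so that its set at port $i$ is also $W_i$.

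Now use Lemma \ref{fibre} in each $F_{y_i}$. Split the twins over each matched edge into two edges. Join the twins over the missed vertex to $y_i$. For each $u\in W_i$, join the twins $y_i\pm u$ to the vertex $u$ of $V(A,S)$. Finally, add the matching chosen in $V(A,S)$.

In $V(A,S)$, this leaves an automorphic image of $P_\kappa(t)$ and at most two other vertices. In the fibres, it leaves only the twins in $F_{y_1}$ over the sets at ports $2,\ldots,\kappa$. These are the images of the sets $P'_j(t'_j)$ under automorphisms of $A$, extended by the identity on $C$. So we have a solution.

For $V^*(A\oplus C,S)$, use $V^*(A,S)$ in place of $V(A,S)$. If some $y_i$ has order $3$, use $V^*(A,S_{y_i})$ for that fibre, and choose $s_i$ so that its matching misses no vertex. Everything else is unchanged. \qed

\section{\label{det}Determination of $\Theta(m,n,3,\lambda_a,1)$}

\subsection{Two families of flexible groups}

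\begin{Lemma}\label{square}
If $B\le K$ is isomorphic to $\Z_{p^a}\times\Z_{p^a}$ and $p^a>3$, then $B$ is $\kappa$-flexible.
\end{Lemma}

\proof Fix $S$. Call a cyclic subgroup of order $p^i$ a \emph{line of level $i$}. The vertices containing its generators form a copy of $\Gamma_i$. The lines of level $i$ fall into $p+1$ \emph{pencils} of $p^{i-1}$ lines, according to the subgroup of order $p$ that they contain. Two elements of order $p^a$ from different pencils form a basis of $B$.

Three lines of one level from three different pencils have generators in arithmetic progression. The unit multiples of this progression partition their vertices into edges. Call such a triple of lines \emph{transversal}. A set of $3N$ lines of one level, with at most $N$ in each pencil, splits into transversal triples: list the lines pencil by pencil, and take positions $j,j+N,j+2N$.

Call an edge \emph{free} if its vertices have level $a$ and lie in three different pencils. We shall find a near-perfect matching such that
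\begin{enumerate}
\item[(i)] the missed vertices have level $a$ and lie in different pencils;
\item[(ii)] the missed vertices and the free edges together contain at least $2\kappa$ vertices.
\end{enumerate}
This suffices. Let every port have $P(1)=\{(1,0)\}$ and $P(2)=\{(1,0),(0,1)\}$. List the missed vertices, and then the free edges one after another. Order each edge so that consecutive entries of the list lie in different pencils. Remove consecutive blocks of sizes $t_1,\ldots,t_\kappa\in\{0,1,2\}$ from the start of the list. Each block is an automorphic image of $P(t_j)$, and the untouched edges miss at most two of the remaining vertices. Note that $2\kappa=8$ for $a=1$, and $2\kappa=4a+2$ otherwise.

\textbf{Case 1:} $p\equiv2\pmod3$. Every level splits into transversal triples. Since $5\nmid|K|$, we have $p\ge11$, and (ii) holds.

\textbf{Case 2:} $p=3$, so that $a\ge2$. Every level $i\ge2$ splits into transversal triples, which settles $V^*(B,S)$. In $V(B,S)$, level $1$ has four vertices. Match three of them, and call the fourth $x$. Choose $z$ of order $3^a$ with $x\notin\langle z\rangle$. The unit multiples of $(z-x,z,z+x)$ cover three different lines of one pencil. The other $4\cdot3^{a-1}-3$ lines of level $a$ split into transversal triples. Replace the edge $\{z-x,z,z+x\}$ by $\{z-x,x,z+x\}$. Now only $z$ is missed, and (ii) holds because $4\cdot3^{a-1}-2\ge4a+2$.

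\textbf{Case 3:} $p\equiv1\pmod3$. Take $R$ from Lemma \ref{level}. For any $x\ne0$, the vertices of the line $\langle x\rangle$ outside $Rx$ have a perfect matching. So if a progression generates three different lines, of any levels, we can cover them by these matchings and the multiples of the progression by $R$.

We work upwards, leaving at most two lines at each level $i<a$. Each such line $\langle x\rangle$ is covered together with $\langle x-z\rangle$ and $\langle x+z\rangle$, where $z$ has order $p^{i+1}$ and lies in a pencil other than that of $x$. If two lines were left, we take the two elements $z$ from different pencils. This uses at most four lines of level $i+1$. There are at least eight pencils, of size $1$ at level $1$ and of size at least $7$ at higher levels. So at any level, after up to five further lines are set aside, the rest split into transversal triples whenever their number is a multiple of $3$.

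Let $d\in\{0,1,2\}$ be the number of unused lines at level $a$, reduced modulo $3$. If $|R|\le1$ or $d=0$, set aside $d$ lines from different pencils and match inside each of them. Then (i) holds.

Suppose that $R=\{r,r'\}$ and $d\ne0$. For a basis $x,y$ of $B$, put
$$u=r'(x+y)/2,\qquad v=r(x-y)/2,\qquad w=(u+v)/2 .$$
Since $r\not\equiv\pm r'\pmod p$, the elements $x,y,u,v,w$ lie in five different pencils of level $a$. We can choose the basis so that their lines are unused. Indeed, no line has been used if $a=1$. Otherwise at most four of at least $56$ lines have been used, and a random basis fails with probability at most $20/56$. Set aside the lines of $x,y,u,v$. The edges
$$\{rx,\ r(x+y)/2,\ ry\}\qquad\hbox{and}\qquad\{r'x,\ r'(x-y)/2,\ r'y\},$$
with matchings inside these four lines, cover all their vertices except $u$ and $v$. If $d=2$, also set aside the line of $w$ and use the edge $\{u,w,v\}$. A matching inside that line then leaves only $r'w/r$. Again (i) holds.

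It remains to check (ii). If $R\ne\emptyset$, every line of level $a$ not used for level $a-1$ contributes a vertex. This gives at least $8$ vertices for $a=1$, and at least $8\cdot7^{a-1}-4$ otherwise. If $R=\emptyset$, at most two of these lines contribute nothing, and the others contribute at least three each. \qed

\begin{Lemma}\label{cubic}
If $B\le K$ has prime order $p$, where $3\mid\ell_p$ and $\ell_p\ge42a$, then $B$ is $\kappa$-flexible.
\end{Lemma}

\proof Identify $B$ with $\F_p$. The group $Q$ of nonzero cubes contains $H=\langle-1,2\rangle$. By Lemma \ref{third} and \eqref{twoAP}, there is a progression $E=\{e_1,e_2,e_3\}$ meeting all three cosets of $Q$. For every $S$, the edges $qE$ with $q\in Q$ form a perfect matching of $V(B,S)$.

By Gauss's formula (see \cite[Section 2]{HLS1}), the number of $x$ with $x,x+1\in Q$ is $(p-8+L)/9$, where $|L|\le2\sqrt p$. Since $p\ge2\ell_p+1\ge85$, this exceeds $(p-1)/14\ge3|H|$. So for some such $x$, none of $x$, $x+1$ and $(x+1)/x$ lies in $H$. The progression $T=\{1,(x+1)/2,x\}\subset Q$ then meets three different cosets of $H$. In $Q/H$, each multiple of $T$ meets at most seven multiples of $T$, itself included. A greedy choice gives at least $\ell_p/21\ge2a$ disjoint multiples $qT$.

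Each set $qTE$ is a $3\times3$ array of distinct vertices, and these arrays are disjoint. The rows are multiples of $E$ and belong to our matching. The columns are multiples of $T$, so they are edges too.

Let every port have $P(1)=\{e_1\}$ and $P(2)=\{e_1,e_2\}$. Divide the nonzero values into groups $(1,2)$, $(1,1,1)$ and $(2,2,2)$, and at most one further group $(1)$, $(2)$, $(1,1)$ or $(2,2)$. There are at most $\lceil\kappa/2\rceil\le2a$ groups, so each can have its own array. For $(1,2)$ and $(1,1,1)$, remove one row. For $(2,2,2)$, remove the first two entries of each row and use the third column as an edge. For the further group, remove the required entries from one row, or from two rows in the case $(2,2)$. At most two vertices are left unmatched. \qed

\subsection{Proof of Theorem \ref{main3}}

\begin{Lemma}\label{small}
The group $K$ is good if it has a direct summand $\Z_3$, or if $|K|$ is a product of two distinct primes.
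\end{Lemma}

\proof Take $S=\langle\theta\rangle$. If $K=A\oplus\langle y\rangle$ with $y$ of order $3$, then $\theta=-2$ and $S_y=S$. The edges $\{x,y+x,y-x\}$ with $x\in V(A,S)$ miss only $y$. When $\lambda_a=3$, discard those with $3x=0$.

Now let $K=A\oplus C$, where $A=\Z_p$, $C=\Z_q$ and $p,q>3$. Let $\alpha$ and $\rho$ be the residues of $\ell_p$ and $\ell_q$ in $\{0,1,2\}$ modulo $3$. We may assume $\alpha\ge\rho$. By Theorem \ref{prime} and Lemma \ref{fibre}(4), we can cover everything except $\alpha$ classes of $A$ and $\rho$ fibres. So assume $\rho\ge1$. For each remaining fibre $F_y$, Lemma \ref{level} gives a matching of $V(A,S_y)$ missing $\beta\le2$ vertices, where $\beta$ does not depend on $y$.

If $\beta=1$, join the twins over the missed vertex to $y$. If $\beta=2$, do this for one missed vertex, after multiplying the matching by a unit so that the other lies in an uncovered class of $A$. Join the second pair of twins to that class, using different classes for different fibres. If $\beta=0$ and $\alpha=1$, only two vertices remain.

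Finally, let $\beta=0$ and $\alpha=2$, with uncovered classes $X_1,X_2$. The vertices of $V(A,S_y)$ in any class form a cycle under multiplication by $-2$, whose length $g$ is a multiple of $3$. We claim that some matching of $V(A,S_y)$ misses exactly three vertices, including one in $X_1$ and one in $X_2$. Their twins can be joined to $X_1$, $X_2$ and $y$, after which at most one class is missed.

Take $x_1+x_2+x_3=0$ with $x_1\in X_1$, $x_2\in X_2$ and, by symmetry, $x_3\notin X_1$. If $x_3\notin X_2$, cover the three cycles by the multiples of $(x_1,-x_3/2,x_2)$ by powers of $-2$, and delete one edge. If $x_3\in X_2$, each progression in \eqref{twoAP} has two terms in $X_2$, and the two distances between these terms along the cycle differ by one. Use a progression whose distance $j$ is not a multiple of $3$. The remaining arcs have sizes $g-1$ in $X_1$, and $j-1$ and $g-j-1$ in $X_2$. They leave two vertices in $X_1$ and one in $X_2$. In both cases all other cycles split into edges, which proves the claim. \qed

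\begin{Theorem}\label{criterion}
We have $\Theta(m,n,3,\lambda_a,1)=U(m,n,\lambda_a)$ if each nonzero $K\in\{G_+,G_-\}$ satisfies one of the following conditions, where $a=a(K)$.
\begin{enumerate}
\item[$(1)$] $|K|$ is a prime or a product of two distinct primes.
\item[$(2)$] $K$ has a direct summand $\Z_3$.
\item[$(3)$] $K$ has a direct summand $\Z_{p^a}\times\Z_{p^a}$ for some prime $p$.
\item[$(4)$] $K$ has a direct summand $\Z_p$ for some prime $p$ with $3\mid\ell_p$ and $\ell_p\ge42a$.
\end{enumerate}
\end{Theorem}

\proof By Lemma \ref{code} and Theorem \ref{ub}, it is enough to show that $K$ is good. Theorem \ref{prime} and Lemma \ref{small} cover (1), (2), and the case $p^a=3$ of (3). In the other cases, apply Construction \ref{ext} with Lemma \ref{square} or Lemma \ref{cubic}. \qed

If $m=n$, condition (3) always holds. If $m$ and $n$ are distinct primes, condition (1) holds. This proves parts (1) and (2) of Theorem \ref{main3}.

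For parts (3) and (4), fix $a_0$ and choose $j$ with $3^j\ge42a_0$. Consider the primes $p\equiv1\pmod{3^j}$ modulo which $2$ is a $3^j$-th power. They satisfy $3^j\mid\ell_p$. Let ${\cal P}_+$ and ${\cal P}_-$ consist of those congruent to $7$ and to $3$ modulo $8$, respectively. For $p\in{\cal P}_\pm$, the element $\pm2$ is a square and $(p-1)/2$ is odd, so $\pm2$ has odd order.

The splitting field of $z^{3^j}-2$ has $\mathbb{Q}(\sqrt{-3})$ as its only quadratic subfield. It therefore meets the eighth cyclotomic field only in $\mathbb{Q}$. By the Chebotarev density theorem, ${\cal P}_+$ and ${\cal P}_-$ have positive density, so
$$\prod_{p\in{\cal P}_\pm}\left(1-\frac1p+\frac1{p^2}\right)=0 .$$
Hence almost every odd $n$ is divisible exactly once by some prime of ${\cal P}_+$ and by some prime of ${\cal P}_-$. For such $n$, both $G_+$ and $G_-$ satisfy condition (4), unless $m$ or $n$ is divisible by the $(a_0+1)$-th power of a prime. The integers with such a divisor have upper density $O(2^{-a_0})$. Letting $a_0$ tend to infinity completes the proof of Theorem \ref{main3}. \qed

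\section{\label{end}Concluding remarks}

Theorem \ref{criterion} applies to explicit sets of lengths of positive density. For example, $o_{8191}(2)=13$ and $\ell_{8191}=315$, so $M(n)=U(1,n,3)$ for every odd squarefree multiple $n$ of $3\cdot8191$.

We have not determined $\Theta(m,n,3,\lambda_a,1)$ for every odd rectangular array, nor $M(n)$ for every odd $n$. The bound $U$ is not always attained: Corollary \ref{power} gives $M(343)=84$, whereas $U(1,343,3)=85$. We conjecture that it is attained unless $G_+$ or $G_-$ is cyclic of order $p^a$ with $p$ prime and $a\ge2$. By Construction \ref{ext}, each new flexible group would settle infinitely many further cases.

\end{document}
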